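# Uncoded Data Exchange in Adversarial Dynamic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $k\le n$ packets must reach all $n$ nodes of a network whose links are chosen by an adversary. Each node may broadcast $b$ uncoded packets per round, and any $T$ consecutive rounds have a connected spanning subgraph in common. For centrally scheduled forwarding, the best known algorithms gain a factor of $T$ from stability and a factor of $b$ from bandwidth, whereas the known lower bounds leave room for $T^2$ and $b^2$. This paper closes both gaps with an online schedule of $(n+nk/(bT)^2)\,n^{o(1)}$ rounds. In particular, the general $\Omega(nk/T)$ lower bound proposed by Kuhn, Lynch and Oshman is false. For $T=1$ the complexity is determined up to polylogarithmic factors. An application to end-to-end erasure coding is given.

## I. Introduction

Suppose that $k$ packets are scattered over $n$ nodes, and that every node needs all of them. In each round the nodes decide which packets to broadcast, and only then does an adversary decide who hears whom. The adversary must keep the network connected, and it cannot change the network too quickly: during any $T$ consecutive rounds, some spanning tree stays in place. Nobody is told which tree this is. How many rounds does the exchange take if packets can only be stored, copied and forwarded? How much is gained from a larger $T$, or from sending $b$ packets at a time?

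This is the token dissemination problem of Kuhn, Lynch and Oshman [2]. It models mobile and wireless networks, in which a sender learns who its neighbors were only after transmitting. Its complexity is also the benchmark against which network coding is measured in such networks.

### A. Related Work

For $b=1$, Kuhn, Lynch and Oshman [2] gave a forwarding algorithm with $O(n+nk/T)$ rounds. They proved it optimal among *knowledge-based* algorithms, whose choices depend only on the packets a node has learned. They proposed extending the $\Omega(nk/T)$ bound to all forwarding algorithms, including centralized ones (see also [5, Sec. 1]).

Dutta et al. [3] did so for $T=1$, up to a logarithmic factor. For larger parameters, Haeupler and Kuhn [4] proved lower bounds of roughly $nk/T^2$ and $nk/b^2$, against upper bounds of $nk/T$ and $nk/b$. To our knowledge, neither gap has since been narrowed.

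Faster schedules are known against weaker adversaries. If the graphs are known in advance, $O(n\sqrt{k\log n})$ rounds suffice [3]. Against an oblivious adversary, a centralized algorithm takes $\tilde O((n+k)\sqrt n)$ rounds [7]. Neither guarantee can hold against the adversary considered here when $b=T=1$.

With network coding and free coefficient headers, $O(n+k)$ rounds suffice [6]. Haeupler and Karger [5] accounted for the headers. Their distributed coding algorithms have speedups that are quadratic in the message size, and quadratic in $T$ when the entire graph is frozen for $T$ rounds at a time. For broadcast on a fixed network, routing was recently shown to be within a logarithmic factor of coding [8].

A related counting argument appears in the analysis of coded data exchange by Courtade and Wesel [1]. They reduce every cut of the time-expanded network to a nested sequence of node sets. Such a sequence can grow only $n$ times, so all but $n$ rounds contribute an ordinary cut. With generic coding, it then suffices to count the transmissions that cross these cuts.

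### B. Our Contributions

We show that a similar counting argument works without coding, until each node lacks only about a $1/(bT)$ fraction of the packets. Small random sets of packets take the place of generic linear combinations. Used directly, our nested-set argument needs very long messages. Our main technical contribution is a recursion that shortens them to $n^{o(1)}$ packets. It groups nodes with similar knowledge and treats each group as a new exchange problem, for which all other nodes are sources.

As a consequence, the lower bounds of [4] are tight up to $n^{o(1)}$ for every $T$ and for every $b$. A second, simpler algorithm loses only polylogarithmic factors when $T=1$, and also when $b=1$, $k=n$ and $T\le n^{1/4}$.

Several tools are borrowed. Lemma 2 is the pipelining of [2], and Lemma 4 is related to the bound on causal influence in that paper. Gathering and then redistributing packets appears in [3], [7]. Shifting objects along a path is the usual augmenting-path step, and was used on dynamic graphs in [9]. Lemma 5 is a ball-growing argument in the style of [10], and Lemma 6 is a standard expansion estimate.

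### C. Organization

Section II describes the model, and Section III states the results. Section IV applies them to erasure coding. The proofs are in Section V, with two auxiliary lemmas deferred to the appendices. Section VI lists the questions that remain.

## II. System Model and Definitions

Let $V$ be a set of $n$ nodes, and let there be $k\le n$ packets. Each node starts with some of the packets, and each packet is known to at least one node. As in [1], *universal recovery* means that every node knows every packet. Logarithms are to base 2, and $n$ is assumed large.

Round $t$ proceeds as follows.

1. A scheduler chooses, for each node, at most $b$ packets that the node knows.
2. The adversary sees these choices and picks an undirected graph $G_t$ on $V$.
3. Each node receives the packets chosen for its neighbors in $G_t$.

The sequence of graphs must be *$T$-interval connected*: the edges common to any $T$ consecutive graphs form a connected graph on $V$. The scheduler knows the initial distribution of packets and the past graphs. This is the centralized model with a strongly adaptive adversary used in [3], [4].

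**Definition 1.** $R^*(n,k,b,T)$ is the least number of rounds in which a deterministic scheduler can guarantee universal recovery, for every initial distribution and every adversary.

**Definition 2.** A goal can be *scheduled in $R$ rounds* if a randomized polynomial-time scheduler attains it within $R$ rounds with probability at least $1-1/n$. This must hold for every initial distribution and every adversary, including one that sees all coins tossed so far.

If universal recovery can be scheduled in $R$ rounds, then $R^*\le R$. Indeed, the first $R$ rounds form a finite game of perfect information. If no deterministic scheduler won it, the adversary would have a strategy that wins against every sequence of moves, random or not.

**Example 1 (Diversity).** If the nodes start with $n$ different packets and broadcast them, every node learns something, whatever the graph. If instead the nodes form two groups with identical knowledge inside each group, the adversary joins the groups by one edge, and at most two nodes learn anything. Since exchanging packets makes nodes alike, a fast scheduler must keep restoring the first situation.

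We will compare our schedules with the following bounds of Haeupler and Kuhn [4], which also hold for randomized schedulers:

$$R^*(n,k,1,T)=\Omega\Big(n+\frac{nk}{T^2\log n}\Big),\qquad R^*(n,k,b,1)=\Omega\Big(n+\frac{nk}{b^2\log n\log\log n}\Big).\tag{1}$$

## III. Main Results

Throughout, $\Lambda=2^{c_0(\log n)^{3/4}}$ for a sufficiently large absolute constant $c_0$. Thus $\Lambda=n^{o(1)}$. All proofs are given in Section V.

### A. The Time Required for Universal Recovery

**Theorem 1.** For all $b,T\ge1$ and $k\le n$, universal recovery can be scheduled in
$$O\Big(\Lambda\Big(n+\frac{nk}{b^2T^2}\Big)\Big)$$
rounds.

Combining this with (1) settles both gaps.

**Corollary 1.** For all $b,T\ge 1$ and $k\le n$,
$$R^*(n,k,1,T)=\Big(n+\frac{nk}{T^2}\Big)n^{\pm o(1)},\qquad R^*(n,k,b,1)=\Big(n+\frac{nk}{b^2}\Big)n^{\pm o(1)}.$$

For example, take $k=n$, $b=1$ and $T=\sqrt n$. The previous bound was $O(n^{3/2})$ rounds, and the true value is $n^{1+o(1)}$.

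### B. Recovering Almost All Packets

Theorem 1 follows from a statement that locates the difficulty in the last few packets.

**Theorem 2.** The goal that every node lacks at most $\Lambda\big(1+k/(bT)\big)$ packets can be scheduled in $\Lambda n$ rounds.

When $b=T=1$, giving every node even half of the packets requires $\Omega(nk/\log n)$ rounds [4]. Theorem 2 shows that this obstacle disappears once $bT$ exceeds a subpolynomial threshold.

### C. Polylogarithmic Overhead

For small $bT$, the factor $\Lambda$ hides the gain in Theorem 1. The next result covers that range.

**Theorem 3.** Universal recovery can be scheduled in
$$O\Big(\Big(nT+\frac{k\sqrt n}{b}+\frac{nk}{b^2T^2}\Big)\log^7 n\Big)$$
rounds.

For $T=1$, the middle term is at most $n+nk/b^2$. Hence (1) is tight up to polylogarithmic factors for every $b$. For $b=1$, $k=n$ and $T\le n^{1/4}$, the last term dominates, and the same conclusion holds.

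### D. Remarks

Theorems 1 and 3 together give $R^*(n,n,1,T)=o(n^2/T)$ whenever $\log^8 n\le T\le n^{1-\epsilon}$, for any fixed $\epsilon>0$. The lower bound proposed in [2] therefore fails throughout this range.

Our schedulers are centralized, like those to which (1) applies. They use the history of the whole network, so they do not contradict the lower bound of [2] for knowledge-based algorithms.

## IV. An Application: Erasure Coding at a Single Node

Suppose that packets are elements of a field with at least $2k$ elements. Allow one node to compute an erasure code of the packets. All other nodes forward code symbols unchanged and decode only at the end.

For $b=T=1$, such schemes need $\Omega(n+k(n/\log n)^{1/3})$ rounds, even if the encoder starts with all the packets [4]. A small amount of stability or bandwidth makes them almost optimal.

**Theorem 4.** If $bT\ge4\Lambda$, universal recovery with erasure coding at a single node can be scheduled in $O(\Lambda n)$ rounds.

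In this regime, coding at the relays can save at most a factor of $n^{o(1)}$ in the worst case, because a static path already requires $n-1$ rounds.

## V. Proofs of Main Results

Put
$$h=\lceil\sqrt{\log n}\,\rceil,\qquad \lambda=\lceil 12\log n\rceil .$$

For $m\le bT$, a *step of size $m$* consists of $\lceil m/b\rceil\le T$ consecutive rounds. During a step, each node broadcasts a list of at most $m$ packets that was fixed at its start. The edges present throughout the step form a connected graph, the *graph of the step*. Complete lists are delivered across its edges, and the scheduler knows this graph once the step is over.

### A. Gathering and Finishing

Fix a node and call it the *root*.

**Lemma 1.** The root can learn all packets in $O(n\log n)$ rounds.

*Proof.* Suppose the root lacks $\kappa\ge1$ packets. For each of them, place $\lceil 2n/\kappa\rceil$ markers on a node that knows it. There are between $2n$ and $3n$ markers. In each round, every non-root node with markers selects one and broadcasts its packet.

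Call a non-root node *crowded* if it has at least two markers, and *empty* if it has none. If there is a crowded node, take a shortest path in the graph of the round from that node to the set consisting of the root and the empty nodes. Every node on the path except the last has a selected marker. Move each of these markers one edge forward. Every marker remains on a node that knows its packet.

No node becomes empty, and either an empty node is filled or the root gains a marker. After at most $4n$ rounds, therefore, no node is crowded. More than half of the markers are then at the root, so it has learned more than $\kappa/2$ of the missing packets. Repeat at most $1+\log k$ times. ∎

**Lemma 2** (Pipelining [2])**.** If there are at most $W$ pairs $(v,x)$ such that node $v$ lacks packet $x$, universal recovery can be completed in $O(n+W/(bT))$ rounds.

*Proof.* Since $W\le n^2$ without loss of generality, we may assume $T\le n$. Divide time into windows of $T$ rounds, and put $q=\lceil T/2\rceil$. In each window choose $bq$ packets that are still missing somewhere, or all of them if fewer remain. Split them into $b$ ordered lists of at most $q$ packets. From each list, a node sends the earliest packet that it knows and has not yet sent in this window.

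Fix a chosen packet $x$. Let $v$ be at distance $\ell$ from the nodes that knew $x$ at the start of the window, in the window's stable graph. We claim that after $t$ rounds, $v$ has sent either $x$ or at least $t-\ell$ earlier packets of its list.

The claim is trivial for $t\le\ell$. For $t>\ell$, by induction we need only treat the case in which, after $t-1$ rounds, $v$ has sent exactly $t-1-\ell$ earlier packets and has not sent $x$. If $\ell=0$, then $v$ knows $x$. Otherwise a stable neighbor at distance $\ell-1$ has already sent either $x$ or $t-\ell$ earlier packets. In both cases $v$ knows an unsent packet no later than $x$, and it sends one. This proves the claim.

Thus $v$ sends $x$ by round $\ell+q$ whenever $\ell+q\le T$. So $x$ reaches either all nodes or at least $T-q+1\ge T/2$ new ones. At most $(2W/T+k)/(bq)$ windows serve $bq$ packets. Any other window serves all remaining packets, and there are at most $\lceil 2n/T\rceil$ such windows. Multiplying by $T$ gives the bound. ∎

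### B. Cells and Nested Sets

A *parcel* is a labelled set of packets. Parcels with different labels count as different, even if their contents agree. A node *holds* a parcel if it knows all the packets in it.

**Definition 3.** A *cell of width $w$* is a set $C\subsetneq V$ of *members*, together with the following.

- A *feed*: in every step, every node outside $C$ offers the cell a parcel with a new label. This parcel has at most $w$ packets, all of which that node broadcasts in the step.
- *Seeds*: some members are each assigned one parcel of at most $w$ packets, which they hold. Different members have different seeds.

The *parcels of the cell* are its initial seeds and the parcels offered so far. The cell is *seeded* if every member has a seed.

The procedures below work for any feed, and they prescribe broadcasts only for members. They can therefore run on disjoint cells at the same time.

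**Lemma 3.** If at most $e$ members lack seeds, the cell can be seeded in $e$ steps, with members broadcasting at most $w$ packets per step.

*Proof.* Every member with a seed broadcasts it. In the graph of the step, take a shortest path $u_0,\dots,u_\ell$ from $V\setminus C$ to the members without seeds. Its interior nodes are members with seeds. Assign the parcel offered by $u_0$ to $u_1$, and for $1\le i<\ell$ assign the former seed of $u_i$ to $u_{i+1}$. Seeds remain distinct and are held by their owners. One more member now has a seed. ∎

The next lemma resembles the nested-set count of [1].

**Lemma 4.** In a seeded cell, every member can be made to hold $F$ parcels of the cell in $F$ steps, with members broadcasting at most $Fw$ packets per step.

*Proof.* In each step, every member broadcasts $F$ of the cell's parcels that it holds, or all of them if it holds fewer. Suppose that $v$ ends with fewer than $F$ parcels. Going backward in time, we construct sets
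$$\{v\}=S_0\subseteq S_1\subseteq\dots\subseteq S_F\subseteq C$$
such that $v$ finally holds every parcel that a node of $S_i$ held after step $F-i$.

Given $S_i$ with $i<F$, the graph of step $F-i$ joins some $u\notin S_i$ to $S_i$. If $u\notin C$, then $v$ finally holds the parcel that $u$ offered in this step, and we put $S_{i+1}=S_i$. If $u\in C$, then $v$ finally holds all the parcels that $u$ broadcast. There are fewer than $F$ of these, so they are all that $u$ held before the step. We may then put $S_{i+1}=S_i\cup\{u\}$.

Each step contributes either an offered parcel or the seed of a new node. These $F$ parcels are distinct and $v$ holds all of them, a contradiction. ∎

### C. Collecting Parcels with Short Messages

To shorten the messages in Lemma 4, we need two facts that are proved in the appendices. In a pseudometric space, $B(z,r)$ denotes the closed ball of radius $r$ about $z$.

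**Lemma 5.** Let a pseudometric space with at most $n$ points and a number $r_0>0$ be given. One can construct $h2^h$ *layers*, each consisting of a radius $r\in\{32^ir_0:0\le i<h\}$ and a possibly empty set of *centers*, such that:

1. within a layer, the balls $B(z,8r)$ about the centers are disjoint;
2. every point lies in $B(z,2r)$ for some layer and some center $z$ of that layer.

**Lemma 6.** Let $r,g$ be positive integers and $X$ a set of parcels. Consider at most $n^3$ independent trials, each with a prescribed set $Q$ of parcels satisfying $|Q|\le gr$ and $|Q\setminus X|\ge 8r$. A trial draws $\lambda$ groups of $\lambda g$ independent uniform samples from $Q$. Its *bundle* consists of the first sample outside $X$ from each group. With probability at least $1-n^{-9}$, all bundles are well defined, and any $6r$ of them together contain at least $3r$ different parcels.

We regard a bundle as a parcel with a new label, whose content is the union of its constituents.

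Our schedules have at most $n^2$ steps and apply Lemma 6 at most $n^4$ times. In each application, the sets and trials are fixed before the samples are drawn. Hence all applications succeed with probability at least $1-n^{-5}$, and we assume from now on that they do.

**Lemma 7.** There is $\Lambda_0=2^{O(h^{3/2})}$ with the following property. For $1\le F\le n$, every member of a seeded cell of width $w$ can be made to hold $F$ parcels of the cell within $\Lambda_0F$ steps, with members broadcasting at most $\Lambda_0w$ packets per step.

*Proof.* Let $A=2^{\lceil5h^{3/2}\rceil}$ and $g=32^hA$. We construct procedures $\mathrm{Collect}_j$ that give every member $A^j$ parcels. Procedure $j$ takes exactly $t_j$ steps, idling if necessary, and its members broadcast at most $\mu_jw$ packets per step. Lemma 4 provides $\mathrm{Collect}_1$ with $t_1=\mu_1=A$.

Let $j\ge2$, and put $r_0=A^{j-1}/32^h$. This is a positive integer, and $gr_0=A^j$. Call the seeds at the start of the procedure the *original seeds*.

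For each member $v$ of the cell $C$, we maintain a set $Q_v$ of parcels of $C$ that $v$ holds. Initially $Q_v$ contains only the original seed of $v$. We perform $g$ *passes*, and at the end of each pass we add exactly $r_0$ parcels to every $Q_v$. During a pass, the sets $Q_v$ are therefore fixed and have a common size, which is at most $A^j$.

Because the sizes are equal,
$$d(u,v)=|Q_u\setminus Q_v|=\tfrac12|Q_u\triangle Q_v|$$
is a pseudometric on $C$. A pass applies Lemma 5 to $d$ and $r_0$, and processes the layers one after another.

Consider a layer of radius $r$. For each center $z$, put $X=Q_z$ and $C'=B(z,8r)$. We make $C'$ a cell of width $\lambda w$, and treat all these disjoint cells simultaneously.

- *Feed.* In every step of the layer, each $u\in C$ draws the $\lambda^2g$ samples of Lemma 6 from $Q_u$ and broadcasts all of them. If $u\in C\setminus C'$, then $|Q_u\setminus X|>8r$ and $|Q_u|\le gr$, and $u$ offers $C'$ the resulting bundle. The same broadcast serves every center, since only the selection of the bundle depends on $X$. A node outside $C$ offers $C'$ the parcel that it offers $C$. That parcel is new, so it is not in $X$.
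- *Seeds.* A member of $C'$ whose original seed is outside $X$ uses it as its seed. At most $|X|\le A^j$ members remain, and Lemma 3 seeds the cell in $A^j$ steps.
- *Recursion.* Run $\mathrm{Collect}_{j-1}$ on $C'$.

Each member of $C'$ now holds $A^{j-1}=32^hr_0\ge9r$ parcels of $C'$. Each of these is either a bundle or a parcel of $C$ outside $X$. So the member holds $6r$ bundles, or it holds $3r$ parcels of the second kind. In either case, using Lemma 6 in the first, it holds at least $3r$ parcels of $C$ outside $X$.

If $v\in B(z,2r)$, then $|Q_v\setminus X|\le2r$. Hence $v$ holds at least $r\ge r_0$ parcels outside $Q_v$. By Lemma 5 this happens to every member in some layer, so the pass can be completed.

The costs satisfy
$$t_j=g\,h2^h(A^j+t_{j-1})\le 2^{7h}A\,(A^j+t_{j-1}),\qquad \mu_j=\lambda^2g+\lambda\mu_{j-1}.$$
By induction, $t_j\le2^{8hj}A^{j+1}$ and $\mu_j\le2\lambda^{j+1}g$. Take the least $j\ge1$ with $A^j\ge F$. Then $A^j\le AF$, and $j=O(\sqrt h)$ because $\log F\le h^2$. Both $t_j/F$ and $\mu_j$ are therefore $2^{O(h^{3/2})}$. ∎

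### D. Almost Universal and Universal Recovery

*Proof of Theorem 2.* Gather all packets at the root by Lemma 1. The schedule then proceeds in *epochs*. An epoch handles a set of $\kappa$ packets and may *postpone* fewer than half of them to the next epoch. For the rest of the current epoch, a postponed packet is treated as known to all nodes and is omitted from their broadcasts. The first epoch handles all $k$ packets.

Within an epoch, regard each packet as a parcel. Every non-root node $v$ has a set $Q_v$ of exactly $\kappa-D$ packets, each of which it knows or which has been postponed. Initially $D=\kappa$. The set $Q_{\rm root}$ contains all $\kappa$ packets. Define
$$\Lambda_1=3\lambda^2 32^h+\lambda\Lambda_0,\qquad N=2h^3\,64^h .$$
As long as
$$D\ \ge\ 32^h+\frac{\Lambda_1\kappa}{bT},\tag{2}$$
we perform a pass that lowers $D$ by $r_0=\lfloor D/32^h\rfloor\ge D/(2\cdot32^h)$. There are at most $2h^2 32^h$ passes. Each has $h2^h$ layers, so an epoch has at most $N$ layers.

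A pass applies Lemma 5 to the non-root nodes, with $d(u,v)=|Q_u\setminus Q_v|$. Consider a layer of radius $r$, and note that $r\le D/32$. For each center $z$, put $X=Q_z$ and $C'=B(z,8r)$. We give every member of $C'$ at least $3r$ packets outside $X$, in one of two ways.

*Large cells.* If $|C'|>2NnD/\kappa$, postpone the $D$ packets outside $X$. The cells of a layer are disjoint, so fewer than $\kappa/(2ND)$ of them are large. Over the whole epoch, fewer than $\kappa/2$ packets are postponed.

*Small cells.* Every node $u\notin C'$ satisfies $|Q_u\setminus X|\ge8r$. This includes the root, for which the difference has size $D$. Put
$$g=\lceil\kappa/r_0\rceil\le3\cdot32^h\kappa/D .$$
In every step, each node $u$ broadcasts the $\lambda^2g$ samples of Lemma 6 drawn from $Q_u$. The bundles of the nodes outside $C'$ form a feed of width $\lambda$.

Seed all small cells simultaneously by Lemma 3, in at most $2NnD/\kappa$ steps. Then apply Lemma 7 with $F=D$. Each member obtains $D\ge6r$ bundles, and hence at least $3r$ packets outside $X$.

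In both cases, every $v\in B(z,2r)$ now has at least $r\ge r_0$ packets outside $Q_v$. After the last layer we add $r_0$ such packets to each $Q_v$, which completes the pass.

A step in this pass has size at most $\lambda^2g+\lambda\Lambda_0\le\Lambda_1\kappa/D$. By (2), this is at most $bT$, so the step is admissible. The number of rounds in a layer is at most
$$\Big(\frac{2NnD}{\kappa}+\Lambda_0D\Big)\frac{\Lambda_1\kappa}{D}=\Lambda_1(2Nn+\Lambda_0\kappa).$$

There are at most $1+\log k$ epochs, so the total time is $2^{O(h^{3/2})}n$. An epoch ends when (2) fails. At that point each node lacks at most $D$ of the epoch's packets that were not postponed. Summing over the epochs, each node finally lacks at most
$$(1+\log k)\,32^h+\frac{2\Lambda_1k}{bT}$$
packets. Since $h^{3/2}=O((\log n)^{3/4})$, the theorem follows. ∎

*Proof of Theorem 1.* Apply Theorem 2, and then Lemma 2 with $W=n\Lambda(1+k/(bT))$. ∎

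### E. Polylogarithmic Overhead

Here we replace Lemma 7 by a slower procedure that needs no recursion.

**Lemma 8.** Let $J\ge\lambda$, and let $C$ be a seeded cell of width $w$ with $c\ge8J$ members. In $O(c+J^2)$ steps, more than half of the members can be made to hold $J$ parcels of the cell. Members broadcast at most $(2\lambda+1)w$ packets per step, and each step fails with probability $O(n^{-4})$.

*Proof.* Call a member *light* if it holds fewer than $J$ parcels. Suppose that at least $c/2$ members are light. Before the next step, declare each parcel *active* independently with probability $\lambda/J$. Call a member *open* if it holds at most $2\lambda$ active parcels. By Chernoff bounds, the following hold except with probability $O(ne^{-\lambda/3})=O(n^{-4})$:

- every light member is open;
- every open member holds fewer than $4J$ parcels;
- at least $c\lambda/(4J)$ seeds of light members are active.

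Each open member broadcasts all its active parcels. Every other member broadcasts $2\lambda+1$ of its active parcels.

Let $x$ be an active seed of a light member, and let $K$ be the set of open members that hold $x$. Since $\emptyset\ne K\ne V$, the graph of the step joins some $v\in K$ to some $u\notin K$. If $u$ is an open member, it gains $x$. Otherwise $u$ either offers a new parcel or sends more active parcels than $v$ holds, and so $v$ gains a parcel. Charge $x$ to the gain just found.

A gain is charged at most once in the first way and at most $2\lambda$ times in the second. Open members therefore gain at least $c/(12J)$ parcels in total. Consequently
$$\sum_{v\in C}\min\{5J,\ \text{number of parcels held by }v\}$$
increases by at least $\min\{J,c/(12J)\}$. This sum never exceeds $5cJ$, so there are at most $5c+60J^2$ such steps. ∎

*Proof of Theorem 3.* Put $\beta=bT$. If $\beta\le2\lambda$, Lemma 2 with $W=nk$ suffices. Otherwise gather the packets at the root, and split them into $O(1+k/(\beta\sqrt n))$ batches of size at most $\beta\sqrt n$. For a batch of $\kappa$ packets, put
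$$w=\Big\lfloor\frac{\beta}{2\lambda+1}\Big\rfloor,\qquad \Delta=\Big\lceil\frac{\lambda\kappa}{w}\Big\rceil,\qquad J=\lambda\Delta=O\Big(\lambda+\frac{\lambda^3\kappa}{\beta}\Big).$$
We first reduce the number of missing node–packet pairs of the batch to at most $9nJ$. There is nothing to do if $J\ge\kappa$, so assume $J<\kappa$.

Start with $C=V\setminus\{\text{root}\}$, and run phases $i=1,2,\dots$ while $|C|\ge8J$. At the start of phase $i$, every node outside $C$ lacks at most $(i-1)\Delta$ packets of the batch. In each step, such a node offers $w$ independent uniform samples from the batch packets that it knew at the start of the phase. Seed $C$ from this feed by Lemma 3, apply Lemma 8, and remove from $C$ all members that hold $J$ parcels. Each phase at least halves $C$, so $i\le\log n$.

To maintain the invariant, fix a set $Y$ of $i\Delta\le J$ batch packets. A node outside $C$ knows at least $\Delta$ of them, so an offered parcel avoids $Y$ with probability at most $(1-\Delta/\kappa)^w\le e^{-\lambda}$. At most $n^3$ parcels are offered. The probability that some $J$ of them all avoid some such $Y$ is at most
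$$n^{J}\,n^{3J}e^{-\lambda J}\le n^{-9}.$$
Outside this event, every removed member lacks fewer than $i\Delta$ packets, as required.

When the phases end, at most $nJ+8J\kappa\le9nJ$ pairs are missing. Lemma 2 completes the batch in $O(\lambda n+\lambda^3n\kappa/\beta^2)$ rounds. Since $J^2=O(\lambda^6n)$, the phases of a batch take $O(\lambda^7n)$ steps of at most $T$ rounds each. Summing over the batches gives the stated bound. There are fewer than $n^2$ steps in all, so the failure probability is $O(n^{-2})$. ∎

### F. Erasure Coding

*Proof of Theorem 4.* If $k<4\Lambda$, use Lemma 2 with $W=nk$. Otherwise gather the packets at the root and encode them with a Reed–Solomon code of length $2k$. Apply Theorem 2 to each half of the codeword in turn. Except with probability $2n^{-5}$, every node lacks at most
$$2\Lambda\Big(1+\frac{k}{bT}\Big)\le\frac k2+\frac k2=k$$
symbols. It therefore knows at least $k$ symbols and can decode. ∎

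## VI. Concluding Remarks

For centrally scheduled forwarding against a strongly adaptive adversary, both stability and bandwidth give a quadratic speedup. Almost all packets can be delivered in almost linear time. The remaining $1/(bT)$ fraction, up to subpolynomial factors, is delivered by pipelining at rate $bT$, and these two factors account for the square.

Three questions are left open. The first is whether $\Lambda$ can be made polylogarithmic for all $T$. The second is whether Theorem 1 is tight when $b$ and $T$ are both large, a case that (1) does not cover. The third is whether a distributed forwarding algorithm can attain the same speedups. Our results show that any proof to the contrary must exploit the nodes' lack of information about the past.

## Appendix A. A Covering Lemma

*Proof of Lemma 5.* Put $r_i=32^ir_0$. Every point $z$ has an index $i<h$ such that
$$|B(z,r_{i+1})|\le2^h|B(z,r_i)|,$$
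since otherwise $|B(z,r_h)|>2^{h^2}\ge n$. Assign one such index to each point.

Fix $i$ and write $r=r_i$. Among the points of index $i$, choose a maximal set $Z$ whose pairwise distances exceed $2r$. The balls $B(z,2r)$ with $z\in Z$ cover all points of index $i$, and the balls $B(z,r)$ are disjoint. Call two points of $Z$ adjacent if their distance is at most $16r$.

In any nonempty subset of $Z$, take a point $z$ that minimizes $|B(z,r)|$. The $r$-balls about $z$ and about its neighbors in the subset are disjoint, have at least $|B(z,r)|$ points each, and lie in $B(z,32r)$. Hence $z$ has fewer than $2^h$ neighbors in the subset.

Removing such points one at a time and coloring in reverse order gives a proper coloring of $Z$ with $2^h$ colors. Points of one color are more than $16r$ apart, so their $8r$-balls are disjoint. Take one layer for each index and each color. ∎

## Appendix B. A Sampling Lemma

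*Proof of Lemma 6.* A sample lies outside $X$ with probability at least $8/g$. The probability that some group has no such sample is therefore at most $n^3\lambda e^{-8\lambda}$.

For the analysis, extend any such group until it contains a sample outside $X$. The bundles are then independent, and each consists of $\lambda$ independent uniform elements of its set $Q\setminus X$.

Fix $6r$ trials and expose their bundles in order. Call a bundle *redundant* if its predecessors together contain fewer than $3r$ parcels and it adds no new one. Conditioned on its predecessors, a bundle is redundant with probability at most $(3/8)^\lambda\le n^{-12}$. If the $6r$ bundles together contain fewer than $3r$ parcels, at least $3r$ of them are redundant. This has probability at most $2^{6r}n^{-36r}$.

There are at most $n^{18r}$ choices of the trials. The total failure probability is thus at most
$$n^3\lambda e^{-8\lambda}+(64\,n^{-18})^r\le n^{-9}.\qquad ∎$$
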